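\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ct}{\mathcal T}
\newcommand{\zn}{\mathbb{Z}_n}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The threshold for stability in Drisko's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
By Drisko's theorem, $2n-1$ matchings of size $n$ in a bipartite graph have a rainbow matching of size $n$. Aharoni, Kotlar and Ziv showed that with $2n-2$ matchings the only exception consists of copies of the two perfect matchings of a cycle. We prove that the exceptions remain highly structured down to $3n/2$ matchings, and no further. If $2n-2-d$ matchings of size $n$ have no rainbow matching of size $n$, then $n-2d-o(n)$ of them have $n-2d-o(n)$ edges in common. At $d=n/2$ there are exceptions in which no $4\log_2 n+2$ matchings have that many common edges. For $d\le n/3-o(n)$ we find two different subfamilies of this kind, and the bound on their size is asymptotically best possible.
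\end{abstract}

\section{Introduction}

Let $\cm$ be a family (a multiset) of matchings. We think of its members as \emph{colors}. A set of edges is \emph{multicolored} by $\cm$ if its edges can be assigned distinct colors, each containing the edge assigned to it. A multicolored matching is called a \emph{rainbow matching}. The following theorem was proved by Drisko \cite{drisko} for row-Latin rectangles, and in this form by Aharoni and Berger \cite{ab}.

\begin{theorem}\label{drisko}
In a bipartite graph, $2n-1$ matchings of size $n$ always have a rainbow matching of size $n$.
\end{theorem}

Drisko conjectured that just one family shows the sharpness of this bound. This was confirmed by Aharoni, Kotlar and Ziv \cite{akz}.

\begin{theorem}\label{unique}
If $2n-2$ matchings of size $n>1$ in a bipartite graph have no rainbow matching of size $n$, then they consist of $n-1$ copies of each of the two perfect matchings of a cycle of length $2n$.
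\end{theorem}

Theorem \ref{drisko} has since been extended to cooperating families \cite{abck} and to intersections of matroids (see \cite{bm}). We shall use the following extension, due to Aharoni, Berger, Kotlar and Ziv \cite{abkz}.

\begin{theorem}\label{stairs}
Matchings $M_1,\ldots,M_{2n-1}$ in a bipartite graph that satisfy $|M_i|\ge\min(i,n)$ for all $i$ have a rainbow matching of size $n$.
\end{theorem}

How much of Theorem \ref{unique} survives when there are fewer matchings? For matchings that are translations of $\zn$, this is the inverse problem for the Erd\H{o}s-Ginzburg-Ziv theorem (see Section \ref{sharp}). Savchev and Chen \cite{sc} solved that problem for more than $3n/2-1$ terms, using the group structure. Our aim is to show that $3n/2$ is the threshold for arbitrary matchings as well.

\begin{theorem}\label{main}
Let $\eps>0$, let $n$ be sufficiently large in terms of $\eps$, and let $0\le d<n/2$. Suppose that $\cm$ is a family of $2n-2-d$ matchings of size $n$ in a bipartite graph, with no rainbow matching of size $n$. Put $r=n-2d-\eps n$.
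\begin{enumerate}[(a)]
\item There are a subfamily $\cp$ of $\cm$ and a matching $E$, both of size at least $r$, such that every member of $\cp$ contains $E$.
\item If $d\le(\frac13-\eps)n$, then there are also a subfamily $\cq$ and a matching $O$, both of size at least $r$, such that every member of $\cq$ contains $O$, and some edge of $E$ lies in no member of $\cq$. In particular, $\cp$ and $\cq$ are disjoint.
\item If $d\le(\frac16-\eps)n$, then $\bigcup\cm$ contains a cycle of length greater than $2r$, with all but at most $n-r$ of its even edges in $E$, and all but at most $n-r$ of its odd edges in $O$.
\end{enumerate}
\end{theorem}

Part (a), together with Theorem \ref{drisko}, gives:

\begin{corollary}\label{cor}
For every $\eps>0$ and large $n$, any $(3n+t)/2+\eps n$ matchings of size $n$ in a bipartite graph, no $t$ of which have $t$ common edges, have a rainbow matching of size $n$.
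\end{corollary}

The constant $3/2$ cannot be lowered, even for $t$ of order $\log n$.

\begin{example}\label{lanes}
Let $n\ge4$ be even, and take disjoint sets $A_i,B_i$ of size $2$, for $i\in\mathbb{Z}_{n/2}$. Choose $n-1$ perfect matchings that match each $A_i$ to $B_i$, and $n/2-1$ that match each $A_i$ to $B_{i+1}$. A perfect matching in their union has the same number of edges between $A_i$ and $B_{i+1}$ for all $i$. If this number is $0$ it needs $n$ colors of the first kind, and otherwise it needs at least $n/2$ colors of the second kind. So these $3n/2-2$ matchings have no rainbow matching of size $n$.

Now make all the choices independently at random, and let $s=\lceil2\log_2n\rceil$. If $2s$ of the matchings have $2s$ common edges, then they are of the same kind and agree on $s$ of the sets $A_i$. The probability that this happens is at most $2n^{3s}2^{-(2s-1)s}\le 2(2/n)^s<1$.
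\end{example}

Thus the range of $d$ in (a) is optimal. In Section \ref{sharp} we show that the bound $n-2d$ on the sizes of the subfamilies in (b) is asymptotically optimal too. The theorem is asymptotic, so for $d=0$ it yields only an approximate form of Theorem \ref{unique}. We also do not know the largest size that can be guaranteed for the single subfamily in (a).

Our starting point is the method of \cite{akz}, in which the set of vertices reachable by multicolored paths gains at least one vertex from each unused color. A color that contributes two vertices costs nothing when there are $3n/2$ matchings. The work is to show that a gain of only one vertex can be charged to an edge shared by all the remaining colors. Section \ref{systems} introduces a class of configurations that is closed under contraction. Sections \ref{many} and \ref{economy} show that a suitable contraction can always be found, and Section \ref{proof} completes the proof.

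\section{Rigid systems}\label{systems}

We work in complete bipartite graphs, with sides $A$ and $B$. We write $Y+v$ for $Y\cup\{v\}$.

\begin{definition}
A \emph{system} of \emph{order} $n$ is a pair $(\ct,W)$, where $\ct$ is a family of matchings of size $n$, called colors, and $W$ is a nonempty matching, whose edges are called \emph{blank}. The system is \emph{balanced} if $|A|=|B|=n$. Its \emph{surplus} is $k=|\ct|+|W|-n$.

A \emph{selection} is a matching of size $n$ in which some edges of $W$ are taken as blank edges, and all other edges are assigned distinct colors containing them. It \emph{misses} the edges of $W$ that it does not take as blank edges, and it is \emph{full} if it misses none. The system is \emph{$h$-rigid} if it has a full selection, and no selection misses between $1$ and $h$ blank edges. It is \emph{rigid} if it is $h$-rigid for all $h$.
\end{definition}

A selection that misses $i$ blank edges leaves exactly $k-i$ colors unused.

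\begin{lemma}\label{start}
Let $\ct$ be a family of matchings of size $n$ with no rainbow matching of size $n$. Let $E$ be a set of edges, and suppose that there is a matching $N$ of size $n$ such that $N\setminus E$ is multicolored by $\ct$. Then there are an edge $f\in E$ and a rigid system of order $n$ and surplus at least $|\ct|-n+1$, whose colors are the members of $\ct$ not containing $f$. The number of its blank edges exceeds the number of members of $\ct$ containing $f$.
\end{lemma}

\begin{proof}
Among the selections of $(\ct,N\cap E)$ choose one, $N_0$, whose set $W_0$ of blank edges is smallest. Then $W_0\ne\emptyset$, and $(\ct,W_0)$ is rigid, with surplus at least $|\ct|-n+1$. Pick $f\in W_0$. A color containing $f$ is used in every selection of $(\ct,W_0)$, since otherwise it could be assigned to $f$.

Remove the colors containing $f$, and declare the edges that they color in $N_0$ to be blank. The surplus does not change. Restoring the colors turns a selection of the new system into a selection of $(\ct,W_0)$. The latter is full and uses all the removed colors, so the former is full.
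\end{proof}

Fix a full selection $N$. For a covered vertex $u\in B$ let $u^*$ be its partner in $N$, and call $u$ blank if $u^*u$ is blank. We regard an edge $u^*w$ as an \emph{arc} from $u$ to $w$. Choose a blank vertex $v$, the \emph{root}. An edge $aw$ with $a\in A$ not covered by $N$ is regarded as an arc from $v$ to $w$. In a balanced system there are no such edges, and every color is a permutation of $B$. A walk is multicolored if its arcs, counted with repetition, can be assigned distinct colors containing them.

\begin{lemma}\label{switch}
In an $h$-rigid system, no nontrivial walk that is multicolored by unused colors and visits at most $h$ blank vertices leads from the root to itself or to an uncovered vertex.
\end{lemma}

\begin{proof}
Shorten the walk to a cycle through $v$ or a path from $v$. Add its edges to $N$, and remove the edges of $N$ at $v$ and at its inner vertices. The result is a selection missing between $1$ and $h$ blank edges.
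\end{proof}

Let $Y$ be a set of covered vertices of $B$, with $v\notin Y$. An \emph{exit} is an arc from $Y+v$ to $B\setminus Y$. The set $Y$ and the partners of the covered vertices outside $Y+v$ are $n-1$ vertices that meet every edge other than the exits. Hence every color has an exit. We call a color \emph{tight} for $(v,Y)$ if it has exactly one.

In a balanced system, a color is tight if and only if all its arcs ending in $Y$ start in $Y+v$. These arcs then split $Y+v$ into a path starting at $v$ and cycles inside $Y$, where loops count as cycles. Also, a color that is tight for $(v,Y_1)$ and $(v,Y_2)$ is tight for $(v,Y_1\cup Y_2)$ and $(v,Y_1\cap Y_2)$.

\begin{definition}
A \emph{frame} is a quadruple $(N,v,Y,X)$, with $N,v,Y$ as above and $X$ a set of colors not used by $N$. A full selection is \emph{compatible} with the frame if it covers the same vertices of $A$ as $N$, has the same edges and colors as $N$ at the vertices of $Y$, and uses no color of $X$. A color outside $X$ is \emph{available} if some compatible selection does not use it. To \emph{spend} an available color is to replace $N$ by such a selection and add the color to $X$.
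\end{definition}

Passing to a compatible selection does not change the arcs that start in $Y+v$. Spending colors and enlarging $Y$ can only shrink the set of available colors.

\begin{lemma}\label{contract}
Let $(\ct,W)$ be an $h$-rigid system of order $n$ and surplus $k\ge h+\sigma$, where $\sigma\ge0$. Let $(N,v,Y,X)$ be a frame whose available colors are all tight for $(v,Y)$, and let $|X|\le c<h$. Assume the following.
\begin{itemize}
\item[$(*)$] If the exit of an available color starts at $u\in Y$, and $\Sigma$ is any set of $\sigma$ available colors, then some $v-u$ walk inside $Y+v$ is multicolored by $X\cup\Sigma$ and visits at most $c$ blank vertices of $Y$.
\end{itemize}
Delete $Y$, and merge into one vertex the partners of $Y+v$ and the uncovered vertices of $A$. Then the images of the available colors are the colors of an $(h-c)$-rigid system of order $n-|Y|$ and surplus $k-|X|$, with at least $|W|-|Y|$ blank edges. Colors whose images have $x$ common edges have at least $x-1$ common edges that avoid $Y$.
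\end{lemma}

We call the new system a \emph{contraction}, and $c$ its \emph{cost}. Note that its side $A$ has exactly $n-|Y|$ vertices.

\begin{proof}
The image of a tight color is a matching of size $n-|Y|$. As blank edges take the images of those edges of $N$ avoiding $Y$ that are blank or have an unavailable color. The image of $N$ is then a full selection with $k-|X|$ unused colors. The last statement of the lemma holds because at most one common edge meets the merged vertex.

Suppose that a selection $N'$ of the new system misses between $1$ and $h-c$ blank edges. It leaves at least $k-|X|-(h-c)\ge\sigma$ available colors unused; let $\Sigma$ consist of $\sigma$ of them. Lift the edges of $N'$ to the original graph, return to the new blank edges their colors in $N$, and add the edges of $N$ at $Y$. This is a selection, unless the edge of $N'$ at the merged vertex is an exit starting at some $u\in Y$. In that case shorten the walk given by $(*)$ to a $v-u$ path, and replace the edges of $N$ at its vertices in $Y$ by its arcs. This frees $u^*$.

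In both cases we obtain a selection of $(\ct,W)$ that misses at most $h$ blank edges, and is therefore full. In particular $N'$ takes the image of $v^*v$ as a blank edge, so no path was needed, and the lifted selection is compatible with the frame. Also, any blank edge missed by $N'$ must be a new one. Its color in $N$ is not used by the lifted selection, and so is available. This is a contradiction.
\end{proof}

A frame is a \emph{cluster} if every vertex of $Y$ can be reached from $v$ by a walk inside $Y+v$ that is multicolored by $X$. Its \emph{defect} is $2|X|-|Y|$. A cluster is \emph{closed} if all its available colors are tight.

\begin{lemma}\label{close}
In an $h$-rigid system of order $n$, a cluster of defect at most $2h-n$ can be extended to a closed cluster with the same defect. If $k\ge h+\sigma$, then a closed cluster of defect at most $2h-n$ gives a contraction of cost $|X|$.
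\end{lemma}

\begin{proof}
The bound on the defect gives $|X|<h$. If an available color has two exits, spend it. By Lemma \ref{switch} the ends of both exits are covered and different from $v$. Add them to $Y$. The result is a cluster with the same defect, and we repeat the step as long as possible. Condition $(*)$ holds for a cluster with $c=|X|$, without any use of $\Sigma$.
\end{proof}

\section{Systems with many blank edges}\label{many}

The next lemma allows us to work with systems in which a fixed proportion of the vertices are blank.

\begin{lemma}\label{heavy}
For every $0<\gamma<1$ there is $\delta>0$ such that the following holds for large $n$. Let $\nu\le n$, and let $\ct$ be a family of at least $3\nu/2+\gamma n$ perfect matchings of $K_{\nu,\nu}$ with no rainbow perfect matching. Then some subfamily of $\ct$ is the family of colors of a rigid system on $K_{\nu,\nu}$, with surplus at least $|\ct|-\nu+1$ and at least $\delta n$ blank edges.
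\end{lemma}

\begin{proof}
Let $s=\lceil4/\gamma\rceil$ and $\delta=\gamma/(6s^s)$. Call an edge \emph{heavy} if it lies in at least $\delta n$ colors, and \emph{light} otherwise. By Lemma \ref{start} it suffices to find a perfect matching whose set of light edges is multicolored.

Choose a perfect matching $N$ of $K_{\nu,\nu}$, with distinct colors assigned to some of its light edges, so that the number of uncolored light edges is minimal. Subject to this, let the number $H$ of its heavy edges be maximal. Suppose that $v^*v$ is light and uncolored. Then more than $\nu/2+\gamma n+H$ colors are unused. Define arcs and exits with respect to $N$, as before.

Start with $Y=\emptyset$ and with all the unused colors in stock. Repeatedly apply the first of the following rules that is applicable, until exactly $\rho=\lceil\gamma n/2\rceil$ colors remain in stock.
\begin{enumerate}
\item If there is a heavy exit, add its end to $Y$.
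\item If a color in stock has two exits, add their ends to $Y$, and remove the color from the stock.
\item Add to $Y$ the end of the exit of some color in stock, and remove that color from the stock.
\end{enumerate}
Every vertex of $Y$ is reached from $v$ by a path whose light arcs are multicolored by removed colors. So none of these exits ends at $v$, since switching along the resulting cycle would reduce the number of uncolored light edges.

Suppose that rule (2) is used $g$ times and rule (3) is used $q$ times. Then $q+g>\nu/2+\gamma n+H-\rho$ and $q+2g<\nu$, whence
$$q>\gamma n+2H-2.$$
Let $Y_i$ be the set $Y$ just before the $i$-th use of rule (3), and put $D_i=Y_{i+1}\setminus Y_i$ for $i<q$. No $Y_i$ has a heavy exit, and the $\rho$ remaining colors are tight for every $(v,Y_i)$. Hence each remaining color splits $D_i$ into cycles and a segment, possibly empty, of its path from $v$.

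At most $H+\gamma n/4$ of the sets $D_i$ have more than $s$ vertices or meet a heavy edge of $N$. Since $q-2>2(H+\gamma n/4)$, there are consecutive sets $D_i,D_{i+1}$ with neither property.

Suppose that at least $\rho/3$ remaining colors have an empty segment in $D_i$. They permute $D_i$, and at least $\rho/(3s^s)\ge\delta n$ of them do so in the same way. The edges of $N$ at $D_i$ can then be replaced by heavy edges, contrary to the choice of $N$. The same applies to $D_{i+1}$. So more than $\rho/3$ remaining colors have nonempty segments in both sets, and each of these has an arc from $D_i$ to $D_{i+1}$. One such arc lies in at least $\rho/(3s^2)\ge\delta n$ colors. It is a heavy exit of $Y_{i+1}$, a contradiction.
\end{proof}

\section{Economical contractions}\label{economy}

For a frame $(N,v,Y,X)$, let $\Delta$ be the sum of $|Y|$ and the number of unavailable colors, including those in $X$. A contraction decreases the sum of the order and the number of colors by exactly $\Delta$.

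\begin{definition}
A contraction of cost $c$ is \emph{$t$-economical} if, for some $p\ge0$, the available colors have $p$ common edges meeting $Y$, and
\begin{equation}\label{econ}
|X|+c\le|Y|+\Delta/t,\qquad 2c+1\le|Y|+p+\Delta/t.
\end{equation}
\end{definition}

The second inequality forces $\Delta>0$. The following theorem is the main step of the proof.

\begin{theorem}\label{step}
For all positive integers $t,K$ there is a positive integer $\sigma$ with the following property. Every balanced $h$-rigid system $(\ct,W)$ of order $n$ and surplus $k$, with
$$k\ge h+\sigma,\qquad 2h-n\ge\sigma,\qquad |W|\ge n/K,$$
has a $t$-economical contraction.
\end{theorem}

Assume that there is no such contraction. The constants $\ell,L,b_0$ below, and the bound on $b$, depend only on $t$ and $K$. We take $\sigma$ to be sufficiently large in terms of them.

\begin{assertion}\label{small}
If $0\le s\le\sigma$, then every closed cluster of defect at most $s$ has $\Delta<t(s+1)$.
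\end{assertion}

\begin{proof}
Otherwise the contraction given by Lemma \ref{close} satisfies \eqref{econ} with $p=0$.
\end{proof}

We first find a bounded region in which nearly all colors pass through the same blank vertices, in the same order.

Fix a full selection, and take $\ell=K(t+1)$ unused colors, viewed as permutations $\pi_1,\ldots,\pi_\ell$ of $B$. There are $\ell|W|\ge(t+1)n$ pairs $(x,i)$ for which $\pi_i\cdots\pi_1(x)$ is blank. Hence some walk of length at most $\ell$, multicolored by these colors, starts at a blank vertex $v$ and makes $t$ more visits to blank vertices. By Lemma \ref{switch} no blank vertex is visited twice. The walk defines a cluster with root $v$ and defect at most $2\ell$. Extend it to a closed cluster, with vertex set $Y_0$. By Assertion \ref{small}, $|Y_0|<L$, where $L=t(2\ell+1)$.

The \emph{pattern} of a color is the set of its arcs ending in $Y_0$. Tight colors have at most $(L+1)^L$ patterns. As long as possible, spend an available color whose pattern has been spent fewer than $L$ times in this phase. The result is a closed cluster of defect at most $2\ell+2L(L+1)^L$. Let $N$ be its selection, and call its available colors, and their arcs, \emph{regular}. By Assertion \ref{small}, fewer than $b_0$ colors are irregular, for a constant $b_0$.

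Every regular arc inside $Y_0$ lies in $L$ spent colors. So every cycle of regular arcs inside $Y_0$ is multicolored by unused colors, and by Lemma \ref{switch} it contains no blank vertex. It follows that the path from $v$ of each regular color contains all the blank vertices of $Y_0$, and that their order is the same for all regular colors. Denote them, in this order, by $w_1,\ldots,w_q$, and put $w_0=v$. We have $t\le q<L$.

Let $\Gamma_0$ be the set of vertices of $Y_0$ from which $w_q$ can be reached along regular arcs inside $Y_0$, including $w_q$ itself. All regular colors are tight for $(v,\Gamma_0)$, and no regular arc leads from $w_q$ into $\Gamma_0$. Call a set $\Gamma$ a \emph{corridor} if $\{w_1,\ldots,w_q\}\subseteq\Gamma\subseteq\Gamma_0$. Let $b(\Gamma)$ be the number of colors that are irregular or not tight for $(v,\Gamma)$. Choose a corridor $\Gamma$ minimizing $(b(\Gamma)+1)(2t+1)^{|\Gamma|}$, and put $b=b(\Gamma)$. Then $b<b_0(2t+1)^L$, and
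\begin{equation}\label{gap}
b(\Gamma')+1\ge(2t+1)(b+1)\quad\text{for every corridor }\Gamma'\subsetneq\Gamma.
\end{equation}
Call a color \emph{good} if it is regular and tight for $(v,\Gamma)$. The path of a good color in $\Gamma+v$ passes through $w_0,\ldots,w_q$ in this order, and its exit starts at $w_q$.

\begin{assertion}\label{robust}
Let $0\le i\le j\le q$. Any $L^2+b$ colors yield a multicolored $w_i-w_j$ walk inside $\Gamma+v$ whose only blank vertices are $w_i,\ldots,w_j$.
\end{assertion}

\begin{proof}
At least $L^2$ of the colors are good. Allot $L$ of them to each pair $w_{m-1},w_m$. Each allotted color has a $w_{m-1}-w_m$ path whose inner vertices are non-blank vertices of $\Gamma$. As in \cite[Section 2]{akz}, take these paths one at a time. Each adds a new vertex to the set reachable from $w_{m-1}$ by multicolored paths, until $w_m$ is reached. Since $|\Gamma|<L$, this happens in time. Now concatenate the paths obtained.
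\end{proof}

We keep $N$ and $\Gamma$, and build new sets $Y$ and $X$, starting from $Y=X=\emptyset$. From now on, availability and spending refer to the frame $(N,v,Y\cup\Gamma,X)$. Thus the arcs starting in $\Gamma+v$ never change, and Assertion \ref{robust} remains valid.

We proceed backwards along the corridor. Some of the steps will be called \emph{double steps}, and $g$ denotes the number of double steps made so far. For $i=q,q-1,\ldots,0$ in turn, we shall arrange that:
\begin{itemize}
\item[(I$_i$)] $Y$ contains $w_{i+1},\ldots,w_q$ and none of $w_0,\ldots,w_i$. Every vertex of $Y$ can be reached from some $w_j$ with $j\ge i$ by a walk inside $Y+w_i$ that is multicolored by $X$ and has at most $q+g-j$ arcs.
\item[(II$_i$)] All available colors are tight for $(w_i,Y)$.
\end{itemize}
Both statements are trivial for $i=q$. At all times we shall have $g\le|X|\le|Y|/2$.

\begin{assertion}\label{noback}
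If {\rm(I$_i$)} holds, then no available color has an arc from $Y+w_i$ to $\{w_0,\ldots,w_i\}$.
\end{assertion}

\begin{proof}
Suppose that an available color $M$ has an arc from $u\in Y+w_i$ to $w_m$, with $m\le i$. Take a compatible selection not using $M$. It has $k-|X|-1\ge L^2+b$ unused colors other than $M$ and those of $X$. Use them to go from $w_m$ to the vertex $w_j$ given by (I$_i$), with $j=i$ if $u=w_i$. Continue to $u$ by colors of $X$, and return to $w_m$ by $M$. This closed walk is multicolored, and it visits at most $q+g+1\le L+n/2\le h$ blank vertices. This contradicts Lemma \ref{switch}.
\end{proof}

Suppose that (I$_i$) and (II$_i$) hold for some $i\ge1$. Add $w_i$ to $Y$. Then (I$_{i-1}$) holds, and we distinguish two cases.

\medskip
\noindent{\bf Case I:} Every available color contains the arc from $w_{i-1}$ to $w_i$.

Then (II$_{i-1}$) holds as well, and we have found an edge common to all the available colors.

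\medskip
\noindent{\bf Case II:} Some available color has an arc from $w_{i-1}$ to a vertex $u\ne w_i$.

By (II$_i$) we have $u\notin Y$, and by Assertion \ref{noback} we have $u\notin\{w_0,\ldots,w_{i-1}\}$. Spend this color and add $u$ to $Y$. Next, as long as some available color has two exits with respect to $(w_{i-1},Y)$, spend it and add the ends of the two exits to $Y$. This is a double step. By Assertion \ref{noback}, all these steps preserve (I$_{i-1}$). When they end, (II$_{i-1}$) holds.

\medskip
Suppose that Case I occurs $p$ times. At the end the available colors have $p$ common edges meeting $Y$, and
$$|Y|=q+(q-p)+2g,\qquad |X|=(q-p)+g.$$
So $c_0=q+g$ satisfies
\begin{equation}\label{count}
|X|\le c_0,\qquad |X|+c_0=|Y|,\qquad 2c_0=|Y|+p,
\end{equation}
and $c_0+b<h$. By (I$_0$) and Assertion \ref{robust}, for every set $\Sigma$ of $\sigma$ colors outside $X$, each vertex of $Y$ is reached from $v$ by a walk inside $(Y\cup\Gamma)+v$ that is multicolored by $X\cup\Sigma$ and visits at most $c_0$ blank vertices other than $v$.

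If $\Gamma\subseteq Y$, then Lemma \ref{contract} gives a contraction of cost $c_0$. Since $\Delta\ge|Y|\ge q\ge t$, it is $t$-economical by \eqref{count}.

If $\Gamma\not\subseteq Y$, then $\Gamma\cap Y$ is a smaller corridor. Every color that is both good and available is tight for $(v,\Gamma\cap Y)$. By \eqref{gap}, at least $(2t+1)(b+1)-1-b=2t(b+1)$ colors are therefore unavailable. As long as some available color is not good, spend it. This adds at most $b$ colors to $X$. Now every available color is tight for $(v,Y\cup\Gamma)$. Its exit starts in $Y+v$, because its arcs from the vertices of $\Gamma$ other than $w_q$ end in $\Gamma$. So Lemma \ref{contract} applies to $(N,v,Y\cup\Gamma,X)$ with cost $c_0+b$. Since $\Delta/t\ge2b+2$, this contraction is $t$-economical by \eqref{count}.

In both cases we have reached a contradiction, and Theorem \ref{step} is proved.

\section{Stability in Theorem \ref{drisko}}\label{proof}

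We first prove a version of Theorem \ref{main}(a) for rigid systems.

\begin{theorem}\label{rigid}
Let $\eps>0$ and let $n$ be large. In a rigid system of order $n$ and surplus $k$ with at most $2n$ colors, there are at least $2k-n-\eps n$ colors that have at least $2k-n-\eps n$ edges in common.
\end{theorem}

\begin{proof}
We may assume that $\eps<1$ and $2k-n>\eps n$. Let $\gamma=\eps/4$, and let $\delta$ be given by Lemma \ref{heavy} for $\gamma/4$. Choose integers $t$ and $K$ with
$$t\ge3/\gamma,\qquad K\ge\max(4/\gamma,\,2/\delta),\qquad 2(2/\delta+1)/K\le\gamma,$$
and let $\sigma$ be given by Theorem \ref{step}.

We construct a sequence of systems. The current one, $(\ct,W)$, has order $\nu$ and surplus $\kappa$, and is $h$-rigid for a specified $h\le\kappa-\sigma$. We keep track of
$$\alpha=\kappa+h-\nu,\qquad \beta=2h-\nu.$$
Initially $h=k-\sigma$, so $\alpha$ and $\beta$ have the values $\alpha_0=2k-n-\sigma$ and $\beta_0=2k-n-2\sigma>0$.

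First apply Lemma \ref{close} to a cluster with $Y=X=\emptyset$, and contract. Then do the same with the roles of the two sides interchanged. Both clusters have defect $0$, so $\alpha$ and $\beta$ are unchanged. The system is now balanced. As long as $\beta\ge\gamma n$, perform one of the following two steps.

If $|W|\ge n/K$, perform a $t$-economical contraction, which exists by Theorem \ref{step}. By \eqref{econ}, $\alpha$ decreases by at most $\Delta/t$, and $\beta$ decreases by at most $p-1+\Delta/t$. The inequality $h\le\kappa-\sigma$ is preserved, since $|X|\le c$.

If $|W|<n/K$, then $|W|<h$, so $\ct$ has no rainbow perfect matching. Moreover,
$$|\ct|=\kappa+\nu-|W|\ge3\nu/2+\gamma n/4.$$
Replace the system by the one given by Lemma \ref{heavy}, whose surplus exceeds $\kappa-|W|$, and replace $h$ by $h-|W|$. We call this a \emph{restart}. It decreases each of $\alpha,\beta$ by at most $2n/K$.

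Between two restarts the number of blank edges falls from at least $\delta n$ to below $\delta n/2$, so the order falls by at least $\delta n/2$. Hence there are at most $2/\delta+1$ restarts, and together they decrease each of $\alpha,\beta$ by at most $\gamma n$. The numbers $\Delta$ are positive and sum to at most $3n$. So the process stops, and $\sum\Delta/t\le\gamma n$.

At the end $\beta<\gamma n$, and the number of remaining colors is at least
$$\kappa=\alpha+(\nu-\beta)/2\ge\alpha_0-3\gamma n.$$
Trace these colors back through the sequence. By Lemma \ref{contract}, undoing an economical contraction increases their number of common edges by at least $p-1$. Undoing each of the first two contractions decreases it by at most $1$, and restarts do not affect it. So in the original system they have at least
$$\sum(p-1)-2\ge\beta_0-3\gamma n-2$$
common edges. For large $n$, both bounds exceed $2k-n-\eps n$.
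\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Apply Lemma \ref{start} to $\cm$, with both $N$ and $E$ equal to a member of $\cm$. We obtain a rigid system of surplus $k\ge n-1-d$, so that $2k-n\ge n-2d-2$. Now apply Theorem \ref{rigid} with $\eps/2$.

(b) Let $\cp$ and $E$ be as in (a). Here $|E|\ge r\ge d+1$. Add $d+1$ copies of $E$ to $\cm$. (Adding a repeated color is a device from \cite[Section 4]{akz}.) By Theorem \ref{stairs} the enlarged family has a rainbow matching $N$ of size $n$, and $N\setminus E$ is multicolored by $\cm$. Lemma \ref{start} gives an edge $f\in E$ and a rigid system of surplus at least $n-1-d$, whose colors are the members of $\cm$ not containing $f$. Theorem \ref{rigid}, applied to this system with $\eps/2$, gives $\cq$ and $O$.

(c) Let $x=\lfloor n-r\rfloor$, so that $1\le x\le n/3$. The sets $\cp,\cq,E,O$ all have size at least $n-x$, and we may assume that $|E|=|O|=n-x$. The matchings $M\setminus E$, for $M\in\cp$, have size $x$, and there are at least $2x$ of them. By Theorem \ref{drisko} they have a rainbow matching of size $x$. Adding $E$ to it gives a matching $N_1$ of size $n$, any $n-x$ edges of which are multicolored by $\cp$. Similarly we obtain $N_2\supseteq O$ from $\cq$. Since $\cp$ and $\cq$ are disjoint, we have:
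\begin{itemize}
\item[$(**)$] No matching consists of $y$ edges of $N_2$ and $n-y$ other edges of $N_1$, with $x\le y\le n-x$.
\end{itemize}

Consider the components of $N_1\cup N_2$, regarding a common edge as a cycle of length $2$. Transform $N_1$ into $N_2$ one component at a time. Treat first the paths with more edges of $N_2$ than of $N_1$, and last those with more edges of $N_1$. Switch each cycle in a single step. Along a path, insert the edges of $N_2$ one by one and remove the edges of $N_1$ that they meet, starting with an end edge from $N_2$ if there is one. All the intermediate matchings have size at least $n$.

By $(**)$, the number of edges taken from $N_2$ jumps at some step from below $x$ to above $n-x$. This step switches a cycle having $y>n-2x\ge x$ edges from each matching. Switching only this cycle in $N_1$, and using $(**)$ again, we get $y>n-x\ge r$. At most $x$ edges of $N_1$ lie outside $E$, and at most $x$ edges of $N_2$ lie outside $O$, so the cycle is as required.
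\end{proof}

\section{Sharpness and the Erd\H{o}s-Ginzburg-Ziv theorem}\label{sharp}

The theorem of Erd\H{o}s, Ginzburg and Ziv \cite{egz} says that among any $2n-1$ elements of $\zn$ there are $n$ with sum zero. Alon \cite{alon} derived it from Theorem \ref{drisko} by associating with $a\in\zn$ the matching $M_a=\{(i,i+a)\mid i\in\zn\}$. The terms that color a rainbow perfect matching sum to zero. So a sequence with no $n$ terms summing to zero gives a family with no rainbow matching of size $n$. The following sequences are of the type described in \cite{sc}.

\begin{example}\label{cyclic}
Let $n\ge4$ and $0\le x,y<n/2$. Take the terms $-1,0,1,2$ with multiplicities
$$y,\qquad n-1-2y,\qquad n-1-2x,\qquad x,$$
respectively. For any $n$ of these terms, viewed as integers, we have $\sum a\le n-1$ and $\sum(1-a)\le n-1$. Hence their sum lies between $1$ and $n-1$. We obtain $2n-2-d$ matchings, where $d=x+y$, with no rainbow matching of size $n$. Matchings that come from different residues have no common edge.
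\end{example}

Take $x=d\le(n-1)/3$ and $y=0$. The subfamilies $\cp$ and $\cq$ in Theorem \ref{main}(b) must come from different residues, so one of them has at most $n-1-2d$ members. Thus the coefficient $2$ in (b) is best possible throughout its range.

For even $d<n/2$, the choice $x=y=d/2$ shows that the subfamily in Theorem \ref{main}(a) cannot be required to have more than $n-1-d$ members. For the matchings $M_a$ this many can always be found: Savchev and Chen \cite{sc} proved that if $d<n/2-1$ and a sequence of length $2n-2-d$ has no $n$ terms summing to zero, then two residues have combined multiplicity at least $2(n-1-d)$. We have not been able to prove the corresponding statement for general matchings, and leave it open.

\begin{question}
Let $d<n/2-1$. If $2n-2-d$ matchings of size $n$ in a bipartite graph have no rainbow matching of size $n$, must some $n-1-d$ of them have $n-d$ edges in common?
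\end{question}

\end{document}
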